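# The Minimum-Perimeter $k$-Enclosing Rectangle in Truly Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in the plane and an integer $k$, we find a minimum-perimeter axis-parallel rectangle containing at least $k$ of the points in $O(n^{2-\delta})$ time, for an absolute constant $\delta>0$. The algorithm is exact and deterministic, and it works for real coordinates. The best previous bound was $O(n^2\log n)$, due to Chan and Har-Peled.

Chan and Har-Peled reduced $(\min,+)$-convolution to this problem. They obtained a converse only when one side of the rectangle lies on a given line. We prove the converse for unrestricted rectangles, and then apply the recent subquadratic algorithms for $(\min,+)$-convolution. The main tool is an exchange argument showing that opposite corners of near-optimal rectangles can be treated almost independently.

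## 1. Introduction

Rectangles are closed, axis-parallel and possibly degenerate. A rectangle is *$k$-enclosing* if it contains at least $k$ of the $n$ input points. The notation $\tilde O$ hides factors polylogarithmic in $n$. The $(\min,+)$-convolution of sequences $F_1,F_2$ is the sequence $j\mapsto\min_i\,(F_1[i]+F_2[j-i])$.

### Previous results

The known bounds for the minimum-perimeter $k$-enclosing rectangle are as follows.

| Source | In terms of $n$ | In terms of $n$ and $k$ |
|---|---|---|
| Aggarwal, Imai, Katoh, Suri [1] | $O(n^3)$ | $O(nk^2\log n)$ |
| Eppstein, Erickson [10]; Datta et al. [9] | | $O(n\log n+nk^2)$ |
| Kaplan, Roy, Sharir [12] | $O(n^{5/2}\log^2 n)$ | $O(n\log n+nk^{3/2}\log^2k)$, using [9, 10] |
| Chan, Har-Peled [6] | $O(n^2\log n)$ | $O(n\log n+nk\log k)$ |

Chan and Har-Peled also showed that their exponent is optimal unless $(\min,+)$-convolution has a truly subquadratic algorithm. In 2026, Alman and Vassilevska Williams [2] reported such an algorithm. We use two subsequent bounds for sequences of length $\ell$, both as stated in [8, §2.5].

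* **(C1)** Real $(\min,+)$-convolution can be computed deterministically in $\tilde O(\ell^{1.99985})$ time. This combines Chan, Itakura, Ma and Yu [7] with the reduction of Bremner et al. [4].
* **(C2)** Integer $(\min,+)$-convolution can be computed by a randomized algorithm in $O(\ell^{1.961})$ time, times a polynomial in the bit length and in the logarithm of the inverse error probability. This is due to Zhou [13], using a 3SUM algorithm of Wang.

These results remove the lower bound, but they do not give a faster rectangle algorithm. Fischer [11] poses the general task of deciding which formerly hard geometric problems now admit faster algorithms.

For rectangles whose bottom side lies on a given line, a reduction in [6] does give a speedup. That special case has only $O(n^2)$ candidate rectangles. The unrestricted problem can have $\Theta(n^3)$, and the algorithm of [6] handles a quadratic amount of data at every level of its recursion. To my knowledge, no $o(n^2)$-time algorithm was known for it.

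### New results

**Theorem 1.** Let $0<\varepsilon\le1$, and suppose that $(\min,+)$-convolution of length $\ell$ can be computed in $O(\ell^{2-\varepsilon})$ time. Then a minimum-perimeter $k$-enclosing rectangle can be computed in $\tilde O(n^{2-\delta})$ time, where
$$\delta=\frac{\varepsilon^2}{5(1+\varepsilon)(1+2\varepsilon)}.$$
The reduction is deterministic, and it only adds, subtracts and compares coordinates.

**Corollary 2.** There is an absolute constant $\delta_0>0$ such that the following can be computed deterministically for real coordinates:

1. a minimum-perimeter $k$-enclosing rectangle, in $O(n\log n+nk^{1-\delta_0})$ time, and hence in $O(n^{2-\delta_0})$ time;
2. a rectangle of prescribed perimeter containing the most points, in $O(n^{2-\delta_0})$ time.

For $O(\log n)$-bit integer coordinates, both can be computed with high probability in $O(n^{1.9998})$ time.

The savings in the exponent are small, and I have not optimized them. The algorithm of [6] also minimizes area. Ours does not, and a truly subquadratic algorithm for area remains open.

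### Overview

We describe a rectangle by its northeast corner $p$ and its southwest corner $q$. The perimeter is a function of $p$ plus a function of $q$. The number of enclosed points does not split in this way, because points in the other two quadrants couple $p$ to $q$.

Section 3 shows that near-optimal rectangles cannot be strongly coupled. Otherwise, two of them could exchange corners and produce a rectangle that is too good. This lets us cover all near-optimal rectangles by product sets of small total size, each with few coupling points. Sections 4 and 5 solve a large product set by convolution. Section 6 handles the small ones by also using the other diagonal of the rectangle.

Some ingredients are familiar. Solving a coarse instance and then refining the near-optimal candidates is a standard step for bounded-difference $(\min,+)$-products [5]. The exchange argument is of Monge type. The recursion in Section 4 adapts those of [3, 6] to opposite corners, and the use of convolution on short pieces follows the three-sided algorithm of [6].

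## 2. A formulation in ranks

### Anchoring

It suffices to solve the *anchored* problem, in which the rectangle must contain a given point.

Indeed, let $x_0$ be the median $x$-coordinate. Rectangles that miss the line $x=x_0$ are handled by two recursive calls, each on at most $n/2$ points. For rectangles that meet this line, let $y_0$ be the median $y$-coordinate. Solve the problem anchored at $(x_0,y_0)$, and recurse strictly above and strictly below $y_0$, keeping $x_0$ fixed. Our target exponent exceeds $1$, so these two recursions cost only a constant factor.

From now on the anchor is the origin.

### Configurations

Call a point *east* if $x\ge0$ and *west* otherwise. Call it *north* if $y\ge0$ and *south* otherwise. Give the east points ranks $1,2,\dots$ in order of $|x|$, breaking ties arbitrarily. Do the same in the other three directions, using $|y|$ for north and south. Each point receives two ranks.

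For an integer $r\ge0$, let $\lambda_{\rm east}(r)$ be the largest $|x|$ among east points of rank at most $r$, or $0$ if there is none. Define the other three functions likewise. All four are nondecreasing.

A *configuration* is a pair $(p,q)$ of nonnegative integer vectors. The vector $p=(p_1,p_2)$ bounds the **east and north** ranks, and $q=(q_1,q_2)$ bounds the **south and west** ranks. Its *cost* is $c(p)+c(q)$, where
$$c(p)=\lambda_{\rm east}(p_1)+\lambda_{\rm north}(p_2),\qquad c(q)=\lambda_{\rm south}(q_1)+\lambda_{\rm west}(q_2).$$
Let $N(p,q)$ count the points whose two ranks are both within these bounds. The configuration is *feasible* if $N(p,q)\ge k$.

A feasible configuration gives an anchored $k$-enclosing rectangle whose semiperimeter equals its cost. Conversely, an anchored $k$-enclosing rectangle gives a feasible configuration with coordinates at most $n$ and cost at most its semiperimeter. So we seek a cheapest feasible configuration. This formulation is symmetric under rotations and reflections of the four directions.

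Let $Z_1$ be the set of southeast points, written as (east rank, south rank). Let $Z_2$ be the set of northwest points, written as (north rank, west rank). Then
$$N(p,q)=N_{\rm NE}(p)+N_{\rm SW}(q)+N_1(p_1,q_1)+N_2(p_2,q_2),\tag{1}$$
where the first two terms count northeast and southwest points, and
$$N_i(p_i,q_i)=|\{(a,b)\in Z_i: a\le p_i,\ b\le q_i\}|.$$

In each direction, a rank belongs to at most one point. Hence **increasing one coordinate by $1$ increases $N$ by $0$ or $1$**. Every count of points used below is a sum of orthogonal range counts, so it takes $\tilde O(1)$ time after near-linear preprocessing.

### Marks, classes and records

Restrict $p$ to an integer box $\Pi=\Pi_1\times\Pi_2$ and $q$ to an integer box $\Psi=\Psi_1\times\Psi_2$. The *marks* of $(\Pi,\Psi)$ are the points of
$$M_i=Z_i\cap(\Pi_i\times\Psi_i),\qquad i=1,2.$$
Write $m=|M_1|+|M_2|$. For $p\in\Pi$ and $q\in\Psi$ we have
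$$N(p,q)=u(p)+v(q)+I(p,q).\tag{2}$$
Here $I(p,q)\in[0,m]$ is the number of marks counted by $(p,q)$. With $\alpha_i=\min\Pi_i$ and $\beta_i=\min\Psi_i$, the other terms are
$$u(p)=N_{\rm NE}(p)+\sum_i|\{(a,b)\in Z_i:\alpha_i\le a\le p_i,\ b<\beta_i\}|,$$
$$v(q)=N_{\rm SW}(q)+\sum_i|\{(a,b)\in Z_i:a<\alpha_i,\ b\le q_i\}|.$$
Both $u$ and $v$ increase by $0$ or $1$ when a coordinate increases by $1$.

The *class* of $p$ is the vector whose $i$th entry counts the marks $(a,b)\in M_i$ with $a\le p_i$. The class of $q$ is defined in the same way, using $b\le q_i$. The two classes determine $I(p,q)$.

The *record* of $p$ consists of its class, $u(p)$ and $c(p)$. The record of $q$ consists of its class, $v(q)$ and $c(q)$. The two records determine the cost and feasibility of $(p,q)$.

## 3. The structure of near-optimal rectangles

Fix an integer $R\ge2$ and put $s=\lceil(n+1)/R\rceil$. In each direction, divide $\{0,\dots,Rs-1\}$ into $R$ *slabs* of $s$ consecutive ranks. This divides the range of $p$ into $R^2$ square *cells*, denoted $X$. It likewise divides the range of $q$ into $R^2$ cells, denoted $Y$. Write $X^-$ for the least element of $X$, and put $X^+=X^-+(s,s)$. Use the same notation for $Y$.

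A *grid configuration* has all four coordinates in $\{0,s,\dots,Rs\}$. In $\tilde O(R^4)$ time, compute a cheapest feasible grid configuration, and let $L$ be its cost. Call a pair $(X,Y)$ *alive* if
$$c(X^-)+c(Y^-)<L\quad\text{and}\quad N(X^+,Y^+)\ge k.$$
If the optimum is less than $L$, it is attained inside an alive pair.

A *cluster* is a pair $(\mathcal X,\mathcal Y)$ of sets of cells such that $c(X^-)+c(Y^-)<L$ for **all** $X\in\mathcal X$ and $Y\in\mathcal Y$. Its *size* is $|\mathcal X|+|\mathcal Y|$. Every pair in a cluster satisfies
$$N(X^-,Y^-)<k,\tag{3}$$
by the definition of $L$. Every alive pair also satisfies
$$N(X^-,Y^-)\ge k-4s.\tag{4}$$

The marks of a cluster are the marks of $(\Pi,\Psi)$, where $\Pi$ and $\Psi$ are the bounding boxes of $\bigcup\mathcal X$ and $\bigcup\mathcal Y$. A *block* is a cluster that has at most $20s$ marks, and in which every cell belongs to some alive pair of the cluster.

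**Theorem 3 (structure theorem).** In $\tilde O(R^4)$ time one can compute blocks of total size $O(R^2\log^3R)$ such that every alive pair belongs to one of them.

Thus a block has only $O(s)$ marks, however many cells it contains. The proof rests on the following lemma.

**Lemma 4 (exchange).** Let $(p,q)$ and $(p',q')$ be the least elements of two alive pairs in the same cluster. If $p_i\le p_i'$ and $q_i'\le q_i$, then
$$\big|Z_i\cap\big((p_i,p_i']\times(q_i',q_i]\big)\big|\le8s.$$

*Proof.* By symmetry take $i=1$, and let $\mu$ denote the left side. By (3), $N(p',q)$ and $N(p,q')$ are less than $k$. By (4), $N(p,q)$ and $N(p',q')$ are at least $k-4s$.

If $p_2\le p_2'$, then $p\le p'$ coordinatewise, and $N(p',q)\ge N(p,q)+\mu$. So $\mu\le4s$.

If $q_2'\le q_2$, then $q'\le q$ coordinatewise, and $N(p',q)\ge N(p',q')+\mu$. Again $\mu\le4s$.

Otherwise $p_2'<p_2$ and $q_2<q_2'$. Inclusion–exclusion in (1) gives
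$$N(p',q)+N(p,q')-N(p,q)-N(p',q')=\mu+\big|Z_2\cap\big((p_2',p_2]\times(q_2,q_2']\big)\big|.$$
The left side is at most $8s$. ∎

Call a cluster *$i$-flat* if $|M_i|\le10s$. Every subcluster of an $i$-flat cluster is $i$-flat. A cluster consisting of a single pair is $i$-flat, since it has $|M_i|\le s$.

**Lemma 5.** Fix $i\in\{1,2\}$ and a cluster $(\mathcal X,\mathcal Y)$ of size $G$. In $\tilde O(|\mathcal X||\mathcal Y|)$ time, its alive pairs can be covered by $i$-flat subclusters of total size $O(G\log G)$, no two of which share a pair.

*Proof.* Sort each of $\mathcal X$ and $\mathcal Y$ by the $i$th coordinate. For a power of two $\gamma<2G$, cut each list into consecutive groups of $\gamma$ cells, the last group possibly shorter. A *piece* $(j,l)$ at level $\gamma$ is the subcluster formed by the $j$th group of $\mathcal X$ and the $l$th group of $\mathcal Y$. It is *occupied* if it contains an alive pair.

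Start with the single piece at the top level. Discard a piece if it is unoccupied. Otherwise output it if it is $i$-flat, and recurse on its at most four children if it is not. Pieces at level $1$ are $i$-flat, so the output covers all alive pairs. Each level scans each pair at most once, which gives the time bound.

To bound the size, consider three occupied pieces at one level with the same value of $j+l$. We claim that the middle one is $i$-flat.

Choose an alive pair from the piece with the smallest $j$, and let $(p,q)$ be its least element. Choose $(p',q')$ likewise from the piece with the largest $j$. The sorted orders give $p_i\le p_i'$ and $q_i'\le q_i$. They also show that the bounding boxes of the middle piece satisfy
$$\Pi_i\subseteq[p_i,\ p_i'+s-1],\qquad \Psi_i\subseteq[q_i',\ q_i+s-1].$$
Each of these two intervals has $s$ more ranks than the corresponding interval in Lemma 4. So the middle piece has $|M_i|\le8s+2s$, proving the claim.

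For each value of $j+l$, therefore, at most two pieces are subdivided. There are $O(G/\gamma)$ such values at level $\gamma$. It follows that we visit $O(G/\gamma)$ pieces at each level $\gamma$, each of size at most $2\gamma$. Summing over the $O(\log G)$ levels proves the lemma. ∎

*Proof of Theorem 3.* Give each cell $X$ the key $c(X^-)$ and each cell $Y$ the key $L-c(Y^-)$. Sort all $2R^2$ cells by key, putting $Y$-cells first in case of ties. Then $c(X^-)+c(Y^-)<L$ exactly when $X$ precedes $Y$.

Halve the list. Form a cluster from the $X$-cells of the first half and the $Y$-cells of the second, and recurse on both halves. The resulting clusters have total size $O(R^2\log R)$. They partition the pairs with $c(X^-)+c(Y^-)<L$.

Apply Lemma 5 with $i=1$ to each cluster, and then with $i=2$ to each resulting subcluster. Finally, delete from each output the cells that belong to none of its alive pairs. What remains are blocks of total size $O(R^2\log^3R)$. At each stage no two clusters share a pair, so the total time is $\tilde O(R^4)$. ∎

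## 4. Joining two lists of corners

**Lemma 6 (join).** Let $(\Pi,\Psi)$ have $m$ marks. Suppose we are given the records of sets $P\subseteq\Pi$ and $Q\subseteq\Psi$, and the values of $v$ on $Q$ lie in an interval of length $W$. Then a cheapest feasible pair of records, if one exists, can be found in time
$$\tilde O\big(|P|+|Q|+(m+1)(W+m+1)\big).$$
By symmetry, the same holds if instead the values of $u$ on $P$ lie in such an interval.

*Proof.* Let $K$ be the least power of two exceeding $m$. Build a complete quadtree on $\{0,\dots,K-1\}^2$. For a node $\nu$, let $Q_\nu$ consist of the elements of $Q$ whose class lies in $\nu$. We ignore nodes for which $Q_\nu$ is empty. Let $v_\nu^-$ and $v_\nu^+$ be the minimum and maximum of $v$ on $Q_\nu$, and put $\Delta_\nu=v_\nu^+-v_\nu^-$.

**The problem at a node.** Number the marks $(a,b)\in M_i$ as $1,2,\dots$ by increasing $b$. Mark $j$ satisfies $b\le q_i$ exactly when the $i$th entry of the class of $q$ is at least $j$.

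Let $\nu=[t_1,t_1+\sigma)\times[t_2,t_2+\sigma)$. Call mark $j$ of $M_i$ *on* if $j\le t_i$, and *open* if $t_i<j<t_i+\sigma$. The other marks are never counted for $q\in Q_\nu$.

Let $u_\nu(p)$ be $u(p)$ plus the number of on marks $(a,b)\in M_i$ with $a\le p_i$, summed over $i$. This is a nondecreasing function of $p$. The *type* of $p$ is the vector in $\{0,\dots,\sigma-1\}^2$ whose $i$th entry counts the open marks of $M_i$ with $a\le p_i$. Both $u_\nu(p)$ and the type can be computed from the record of $p$ by range counting.

For $q\in Q_\nu$ we have
$$N(p,q)=u_\nu(p)+v(q)+I_\nu(p,q),\qquad 0\le I_\nu(p,q)\le2\sigma,$$
where $I_\nu$ counts open marks and depends on $p$ only through its type.

**Filtering.** To filter a list of records at $\nu$, first discard every $p$ with $u_\nu(p)<k-v_\nu^+-2\sigma$. Such a $p$ has no feasible partner in $Q_\nu$. For the others, put
$$\bar u(p)=\min\{u_\nu(p),\ k-v_\nu^-\}.$$
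Keep one cheapest record for each combination of type and $\bar u$. Two elements with the same combination have the same feasible partners in $Q_\nu$, so filtering preserves the optimum for every $q\in Q_\nu$.

At the root we filter $P$. At every other node we filter the list of its parent. A leaf has no open marks, so feasibility there means $u_\nu(p)+v(q)\ge k$. We find the best pair at a leaf by sorting and taking suffix minima.

**Size of one list.** At $\nu$, the function $\bar u$ takes at most $\Delta_\nu+2\sigma+1$ values. Split the types into fewer than $2\sigma$ diagonals of slope $1$.

If the type of $p$ strictly precedes that of $p'$ on a diagonal, then $p<p'$ in both coordinates, so $\bar u(p)\le\bar u(p')$. The combinations (position on the diagonal, $\bar u$) that occur therefore form a chain in $\mathbb Z^2$. This chain has at most $\sigma+(\Delta_\nu+2\sigma+1)$ elements. Hence the filtered list has $O(\sigma\Delta_\nu+\sigma^2)$ records.

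**Size of one level.** The $(K/\sigma)^2$ nodes of side $\sigma$ lie on fewer than $2K/\sigma$ diagonals of slope $1$. If $\nu$ precedes $\nu'$ on a diagonal, then every element of $Q_\nu$ is coordinatewise smaller than every element of $Q_{\nu'}$. Thus $v_\nu^+\le v_{\nu'}^-$, and the numbers $\Delta_\nu$ sum to at most $W$ along each diagonal.

The lists at this level therefore have total length
$$O\big(\sigma\cdot(K/\sigma)\,W+(K/\sigma)^2\sigma^2\big)=O(KW+K^2).$$
There are $O(1+\log K)$ levels, and each list is read by at most four children. ∎

## 5. Two subroutines

The first subroutine is the only place where convolution is used.

**Lemma 7 (solving a block).** Let $(\mathcal X,\mathcal Y)$ be a block of size $G$ with $m$ marks, and let $\theta$ be an integer with $1\le\theta\le s$. In time
$$\tilde O\big(Gs^2\theta^{-\varepsilon}+Gs\theta^2+(m+1)s\theta\big)$$
one can find a feasible configuration at least as cheap as every feasible configuration in $\bigcup\mathcal X\times\bigcup\mathcal Y$, or correctly report that this set contains none.

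*Proof.* Use (2) for the bounding boxes $\Pi,\Psi$ of the block.

**The values lie in short windows.** Let $X,X'\in\mathcal X$, and choose $Y\in\mathcal Y$ such that $(X,Y)$ is alive. By (4) and (3),
$$u(X^-)+v(Y^-)\ge k-4s-m,\qquad u(X'^-)+v(Y^-)<k.$$
So $u(X'^-)-u(X^-)\le4s+m$. Within a cell, $u$ varies by at most $2s$. Hence its values on $\bigcup\mathcal X$ lie in an interval of length $6s+m\le26s$, which we call the *window*. The same holds for $v$ on $\bigcup\mathcal Y$.

**A short list of records.** We construct a list of records of elements of $\Pi$ that *represents* every $p\in\bigcup\mathcal X$. By this we mean that the list contains a record with the same class as $p$, the same value of $u$, and no larger cost.

Cut every slab into $\lceil s/\theta\rceil$ *strips* of at most $\theta$ consecutive ranks. This cuts each cell into $O(s^2/\theta^2)$ *tiles*. A strip for coordinate $p_i$ is *dirty* if it contains the rank $a$ of a mark $(a,b)\in M_i$. At most $m\theta$ ranks lie in dirty strips. A tile is *clean* if neither of its strips is dirty. The class is constant on a clean tile.

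Every $p\in\bigcup\mathcal X$ falls under one of three cases.

*(a) A coordinate of $p$ lies in a dirty strip.* Say it is $p_1$; the other case is symmetric. Let $t\in\Pi_2$ be least such that $(p_1,t)$ has the same class and the same value of $u$ as $p$. Then $(p_1,t)$ represents $p$. By minimality, $t$ is one of the following:

* the minimum of $\Pi_2$;
* the rank $a$ of a mark $(a,b)\in M_2$;
* the least argument at which $u(p_1,\cdot)$ attains some value in the window.

For each dirty rank this gives $O(s)$ candidates, which we find by binary search. We list all their records, in $\tilde O(ms\theta)$ time.

*(b) $p$ lies in a clean tile that contains the rank pair of a northeast input point.* A cell contains at most $s$ such rank pairs, and so at most $s$ such tiles. We list the records of all elements of these tiles, in $\tilde O(Gs\theta^2)$ time.

*(c) $p$ lies in any other clean tile.* Let $t=(t_1,t_2)$ be the least element of the tile. The function $u$ is $N_{\rm NE}$ plus functions of one coordinate, and the tile contains no northeast point. Therefore, throughout the tile,
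$$u(p)=u(t)+\varphi_1(p_1)+\varphi_2(p_2),$$
where $\varphi_1(p_1)=u(p_1,t_2)-u(t)$ and $\varphi_2(p_2)=u(t_1,p_2)-u(t)$. The values of each $\varphi_i$ form an initial segment of $\{0,\dots,\theta-1\}$. Define
$$F_1[j]=\min\{\lambda_{\rm east}(p_1):\varphi_1(p_1)=j\},\qquad F_2[j]=\min\{\lambda_{\rm north}(p_2):\varphi_2(p_2)=j\}.$$

Entry $j$ of the $(\min,+)$-convolution of $F_1$ and $F_2$ is the least cost of an element of the tile with $u=u(t)+j$. One convolution thus gives fewer than $2\theta$ records that represent the whole tile. Over all tiles, the time is
$$\tilde O\big(G(s/\theta)^2\,\theta^{2-\varepsilon}\big)=\tilde O(Gs^2\theta^{-\varepsilon}).$$

**Finishing.** Build the analogous list for $\bigcup\mathcal Y$. Discard records whose values lie outside the windows, and apply Lemma 6 with $W=26s$. Beyond time nearly linear in the list lengths, this costs $\tilde O((m+1)s)$.

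Every record belongs to an actual element of $\Pi$ or $\Psi$, so the pair returned is a feasible configuration. If a winning record came from case (c), scan its tile in $\tilde O(\theta^2)$ time to recover that element. ∎

**Lemma 8 (three slabs).** Fix one slab in each of three directions. A cheapest feasible configuration with those three coordinates in the given slabs, if one exists, can be found in $\tilde O(s^2)$ time.

*Proof.* By symmetry, the free coordinate is $q_2$. Let $\Pi$ be the cell prescribed for $p$, let $J$ be the slab prescribed for $q_1$, and put $\Psi=J\times[0,Rs-1]$. There are $m\le2s$ marks. The values of $u$ on $\Pi$ lie in $[u_0,u_0+2s]$, where $u_0$ is their minimum.

Among the optimal configurations, take one with $q_2$ least. If $q_2>0$, then decreasing $q_2$ by one destroys feasibility. In that case $N(p,q)=k$, and so
$$v(q)\in[k-u_0-4s,\ k-u_0].$$
The decrease must also change $I$ or $v$. Hence $q_2$ is the rank $b$ of a mark $(a,b)\in M_2$, or it is the least argument at which $v(q_1,\cdot)$ attains the value $v(q)$.

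Including $q_2=0$, this leaves $O(s)$ candidates for each $q_1\in J$, and binary search finds them. Let $Q$ consist of all these $O(s^2)$ candidates, and let $P=\Pi$. Apply Lemma 6, using the interval of length $2s$ for $u$. ∎

## 6. The algorithm

*Proof of Theorem 1.* We may assume that $n$ exceeds a suitable constant. Set
$$\eta=\frac{\varepsilon}{1+\varepsilon},\qquad R=\lceil n^{0.45}\rceil,\qquad \rho=n^{0.2},\qquad g=\rho^{\eta/(1+\eta)}.$$
Then $s=\Theta(n^{0.55})$ and $\eta\le1/2$. Since $\delta=\eta^2/(5(1+\eta))$, we have
$$g^{-\eta}=g\rho^{-\eta}=n^{-\delta}\quad\text{and}\quad\delta\le1/30.\tag{5}$$

Every value of $\theta$ used below is $O(\rho)$. Therefore $\theta^2/s=O(n^{-0.15})$, which is $O(\rho^{-\eta})$ and also $O(g^{-\eta})$. So the middle term of Lemma 7 is absorbed in the bounds that follow.

Compute the best grid configuration and the blocks of Theorem 3. This takes $\tilde O(n+R^4)=\tilde O(n^{1.8})$ time. Call a block *large* if its size is at least $g$, and *small* otherwise.

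**Large blocks.** Apply Lemma 7 with $\theta=\lceil g^{1/(1+\varepsilon)}\rceil$. A block of size $G\ge g$ has $m\le20s$, so it takes time
$$\tilde O\big(Gs^2(\theta^{-\varepsilon}+\theta/g)\big)=\tilde O(Gs^2g^{-\eta}).$$
The sizes sum to $\tilde O(R^2)$. By (5), all large blocks together take $\tilde O(n^{2-\delta})$ time.

**Small blocks.** A block of size $G<g$ contains at most $gG$ pairs. So the small blocks contain $\tilde O(gR^2)$ alive pairs in total. We treat these pairs individually.

An alive pair consists of four slabs, one in each direction. Two slabs in adjacent directions form a *corner*. A corner is *heavy* if more than $s/\rho$ input points have their two ranks in its two slabs, and *light* otherwise. Each alive pair has four corners, and one of the following cases applies.

*Case 1: the southeast and northwest corners are light.* The pair by itself is a block with $G=2$ and $m\le2s/\rho$. Lemma 7 with $\theta=\lceil\rho^{1/(1+\varepsilon)}\rceil$ takes time
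$$\tilde O\big(s^2(\theta^{-\varepsilon}+\theta/\rho)\big)=\tilde O(s^2\rho^{-\eta}).$$

*Case 2: the northeast and southwest corners are light.* Interchange the roles of east and west. This changes neither $L$ nor which quadruples of slabs are alive, so Case 1 applies.

Cases 1 and 2 together take $\tilde O(gR^2s^2\rho^{-\eta})$ time, which is $\tilde O(n^{2-\delta})$ by (5).

*Case 3: each diagonal has a heavy corner.* These two heavy corners are adjacent. They share one slab and involve three slabs altogether.

A slab contains the ranks of at most $s$ points, so it belongs to at most $\rho$ heavy corners. In the whole instance, therefore, at most $4R\rho^2$ triples of slabs form two adjacent heavy corners. Apply Lemma 8 once to each such triple. This covers every pair in Case 3, in total time
$$\tilde O(R\rho^2s^2)=\tilde O(n^{1.95}).$$

**Output.** Return the cheapest configuration found, including the grid configuration. Every configuration found is feasible. If the grid configuration is not optimal, then an optimum lies in an alive pair. That pair belongs to a block, and one of the steps above finds a configuration at least as cheap.

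Since $\delta\le1/30$, the total time is $\tilde O(n^{2-\delta})$. The reduction in Section 2 removes the anchor. ∎

*Proof of Corollary 2.* By (C1), Theorem 1 applies deterministically with $\varepsilon=10^{-4}$. Choose any positive $\delta_0$ smaller than the resulting $\delta$, so that logarithmic factors are absorbed.

The minimum-perimeter problem reduces in $O(n\log n)$ time to $O(n/k)$ instances of size $O(k)$ ([9, 10]; see also [6, §2.1]). This proves part 1. The optimal perimeter is nondecreasing in $k$, so binary search on $k$ proves part 2.

For $O(\log n)$-bit integer coordinates, use (C2) with inverse-polynomial error probability per call. This gives $\varepsilon=0.039$ with polylogarithmic overhead, and hence $\delta>0.00027$. ∎
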